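\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\lcm}{\operatorname{lcm}}

\title{On unit fractions in blocks of prescribed length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every $\ell\ge2$ and all large $k$ there are $k$ intervals of exactly $\ell$ integers, no two overlapping or adjacent, whose reciprocals sum to $1$. This answers a question of Erd\H{o}s and Graham in a strong form. The same holds for translates of any finite pattern and for any positive rational, and we determine asymptotically how small the largest denominator can be. We also close the gap in Croot's estimate for the integers that are sums of distinct unit fractions with denominators at most $N$.
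\end{abstract}

\maketitle

\section{Introduction}

The reciprocals of two or more consecutive positive integers never sum to an integer, by a classical theorem of K\"ursch\'ak. Several intervals together can do so. In answer to a problem of Hahn \cite{Hah78}, Hickerson and Montgomery observed that the reciprocals of the integers in
\[[2,7]\cup[9,10]\cup[17,18]\cup[34,35]\cup[84,85]\]
sum to $2$. Erd\H{o}s and Graham \cite{EG80} asked whether, for every large $k$, there are intervals $I_1,\ldots,I_k$ with at least two elements each such that
\begin{equation}\label{eq:EG}
\sum_{i=1}^k\sum_{n\in I_i}\frac1n=1.
\end{equation}
This is Problem \#289 in \cite{BloWeb}, where the intervals may neither overlap nor be adjacent. We show that the answer is yes even if all the intervals must have one prescribed length.

\begin{theorem}\label{thm:intervals}
Fix $\ell\ge2$. For every sufficiently large $k$ there are intervals $I_1,\ldots,I_k$ of positive integers, each with exactly $\ell$ elements and no two overlapping or adjacent, which satisfy \eqref{eq:EG}.
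\end{theorem}

Erd\H{o}s and Graham also asked how small the largest denominator can be in a representation with a given number of terms. Martin \cite{Mar00} showed that for representations of $r$ by $k$ distinct unit fractions the answer is asymptotic to $k/(1-e^{-r})$. Our main theorem contains both this asymptotic and Theorem~\ref{thm:intervals}. Call a set of integers \emph{$\Delta$-separated} if any two of its elements differ by at least $\Delta$.

\begin{theorem}\label{thm:main}
Let $H$ be a finite set of nonnegative integers containing $0$, let $\Delta>\max H$ be an integer, and let $r>0$ be rational. For every sufficiently large $k$ there is a $\Delta$-separated set $B$ of $k$ positive integers with
\[\sum_{n\in B}\sum_{j\in H}\frac1{n+j}=r.\]
The least possible value of $\max B$ is
\[\bigg(\frac{\Delta}{1-e^{-r\Delta/|H|}}+o(1)\bigg)k.\]
\end{theorem}

\begin{remark}
Theorem~\ref{thm:intervals} is the case $H=\{0,\ldots,\ell-1\}$, $\Delta=\ell+1$, $r=1$. Our lower bound for $\max B$ uses only that the sum is at most $r$. It therefore applies to the first two elements of the intervals in any solution of the original problem. So the least possible largest denominator in that problem is $(3/(1-e^{-3/2})+o(1))k\approx3.86k$.
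\end{remark}

One of our lemmas also sharpens the answer to a second question from \cite{EG80}: which integers are sums of distinct unit fractions with denominators at most $N$? (See Problems \#308 and \#309 in \cite{BloWeb}.) Let $n(N)$ be the largest integer such that all of $1,\ldots,n(N)$ are such sums. Croot \cite{Cro99} proved that
\begin{equation}\label{eq:Croot}
\bigg\lfloor\sum_{n\le N}\frac1n-\Big(\frac92+o(1)\Big)\frac{(\log\log N)^2}{\log N}\bigg\rfloor\le n(N)\le\bigg\lfloor\sum_{n\le N}\frac1n-\Big(\frac12+o(1)\Big)\frac{(\log\log N)^2}{\log N}\bigg\rfloor.
\end{equation}
We show that the correct constant is $1/2$.

\begin{theorem}\label{thm:integers}
Fix $\eps>0$ and let $N$ be sufficiently large. Every positive integer not exceeding
\[\sum_{n\le N}\frac1n-\Big(\frac12+\eps\Big)\frac{(\log\log N)^2}{\log N}\]
is a sum of distinct unit fractions with denominators at most $N$.
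\end{theorem}

\subsection{Previous work}
We use two established ways of producing exact sums of unit fractions. The first, found in work of Croot \cite{Cro99} and Martin \cite{Mar00}, removes the prime powers from a denominator one at a time, starting with the largest. We follow this scheme for Theorem~\ref{thm:integers}.

The second is the Fourier method of Croot \cite{Cro01,Cro03}. Bloom \cite{Blo25} developed it to prove that every set of positive upper density has a subset with reciprocal sum $1$, and Liu and Sawhney \cite{LS26} simplified and strengthened his treatment of the minor arcs. Lemma~\ref{lem:inverse} below is a constant-density version of the divisibility argument in \cite[Section~5]{LS26}, and our way of counting minor arcs is that of \cite{Blo25,LS26}.

We understand that solutions of Problem \#289 in its original form, using a mixture of intervals with two and three elements, were announced online in 2026. We have not seen the details, and we claim no priority for that form of the problem. We know of no earlier result in which the intervals have a prescribed common length, or in which they are all long.

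\subsection{Proof outline}
Write $f(n)=\sum_{j\in H}1/(n+j)$, and call $n+H$ a \emph{block}.

\subsubsection{The main proposition}
We choose a random separated set $B$, with all elements of all blocks dividing an integer $Q$, and study the pair $(\sum_{n\in B}f(n),|B|)$ by Fourier inversion. A frequency $(h,\beta)$ matters only if $hf(n)+\beta$ is close to an integer for most $n$. This condition involves several unrelated moduli $n+j$ at once, so it does not directly say that any of them divides an integer near $h$. We separate the moduli with an identity
\[\frac1t=\sum_iu_if(a_it+b_i),\qquad u_i\in\Z,\quad\sum_iu_i=0.\]
The blocks in this identity overlap and carry signs and multiplicities, so it cannot be inserted into a representation. On the Fourier side this does not matter, and the identity shows that $h/t$ is close to an integer. The known divisibility argument then applies.

The identity creates a difficulty of its own. Each large prime $p\mid Q$ needs many multiples $t$ for which all the numbers $a_it+b_i+j$ divide $Q$. A prime with too few such multiples must be removed from $Q$. But this spoils multiples of other primes, and a union bound allows the damage to grow by a constant factor in each round. We show that the process stops by using a theorem of Ter\"av\"ainen \cite{Ter18} on correlations of multiplicative functions. It is essential that this theorem is uniform in the functions, since we know nothing about the structure of the set of removed primes.

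\subsubsection{The applications}
For Theorem~\ref{thm:main} we pack nearly all of the $k$ blocks as tightly as possible, and use the main proposition to correct the sum and the number of blocks. For Theorem~\ref{thm:integers} we use Lemma~\ref{lem:inverse} at a logarithmic scale. It shows that the inverses of the integers of size $(\log p)^{1+\eps}$ have subset sums covering every residue modulo $p$.

We leave two questions open. Can the starting points in Theorem~\ref{thm:intervals} be taken from an arbitrary set of positive density, if $k$ is not prescribed? And how quickly may $\ell$ grow with $k$?

\subsection{Notation}
We put $e(\alpha)=e^{2\pi i\alpha}$, and $\|\alpha\|$ is the distance from $\alpha$ to $\Z$. The letters $p$ and $p'$ denote primes. For a set $A$ of positive integers, $R(A)=\sum_{n\in A}1/n$, and $A_d$ is the set of multiples of $d$ in $A$. With $H$ and $f$ as above, we put $w=\max H$ and $f(A)=\sum_{n\in A}f(n)$. Implied constants may depend on all parameters that have been fixed. We use Mertens' estimates and the prime number theorem without comment.

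\section{Preliminaries}

\subsection{Number theoretic preliminaries}
We begin with Tur\'an's second moment bound.

\begin{lemma}\label{lem:turan}
If $\mc R$ is a nonempty set of primes at most $X$, then at most $3X/R(\mc R)$ positive integers $m\le X$ have no prime factor in $\mc R$.
\end{lemma}

\begin{proof}
Let $\nu(m)$ count the prime factors of $m$ in $\mc R$, and put $R=R(\mc R)$. Then $\sum_{m\le X}\nu(m)\ge XR-X$ and $\sum_{m\le X}\nu(m)^2\le XR+XR^2$. Hence $\sum_{m\le X}(\nu(m)-R)^2\le3XR$.
\end{proof}

The following is \cite[Theorem~1.4]{Ter18}.

\begin{theorem}[Ter\"av\"ainen]\label{thm:ter}
Let $\xi>0$ be small, let $b\ne0$ be a fixed integer, and let $\omega(X)\to\infty$ be a function with $1\le\omega(X)\le\log(3X)$. Let $x\ge x_0(\xi,b,\omega)$. Suppose that $g_1,g_2\colon\mathbb N\to[-1,1]$ are multiplicative and that
\begin{equation}\label{eq:uniform}
\bigg|\frac1x\sum_{\substack{x\le n\le2x\\n\equiv a\bmod q}}g_1(n)-\frac1{qx}\sum_{x\le n\le2x}g_1(n)\bigg|\le\frac\xi q\qquad(1\le a\le q\le1/\xi).
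\end{equation}
Then
\[\frac1{\log\omega(x)}\sum_{x/\omega(x)\le n\le x}\frac{g_1(n)g_2(n+b)}n=\bigg(\frac1x\sum_{x\le n\le2x}g_1(n)\bigg)\bigg(\frac1x\sum_{x\le n\le2x}g_2(n)\bigg)+o_{\xi\to0}(1).\]
\end{theorem}

Here $g_1$ and $g_2$ may depend on $x$. For a set $E$ of primes, let $\mc M(E)$ be the set of positive integers with a prime factor in $E$.

\begin{lemma}\label{lem:corr}
Fix an integer $b\ge1$ and $\delta>0$. Let $\omega$ be a sufficiently large constant, and let $x$ be sufficiently large in terms of $\omega$. If $E$ and $F$ are finite sets of primes and every element of $F$ exceeds $\sqrt{\log x}$, then
\[\sum_{\substack{x/\omega\le n\le x\\n\in\mc M(F),\ n+b\in\mc M(E)}}\frac1n\le\big(4R(E)R(F)+\delta\big)\log\omega.\]
\end{lemma}

\begin{proof}
If not, there are counterexamples $(\omega_i,x_i,E_i,F_i)$ with $\omega_i$ and $x_i$ increasing to infinity and $\omega_i\le\log x_i$. Define $\omega(X)=\omega_i$ on $[x_i,x_{i+1})$ and $\omega(X)=1$ below $x_1$. Fix $\xi$ so small that the error in Theorem~\ref{thm:ter} is less than $\delta/4$. Take $i$ large and drop the subscript.

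The functions $g_F=1-1_{\mc M(F)}$ and $g_E=1-1_{\mc M(E)}$ are multiplicative. We have $g_F(n)=\sum\mu(d)$, summed over the divisors $d$ of $n$ composed of primes in $F$. Such a $d$ is coprime to every $q\le1/\xi$, so it has $x/(dq)+O(1)$ multiples in $[x,2x]$ in each class modulo $q$. By Lemma~\ref{lem:turan} there are only $o(x)$ such $d\le2x$. Thus $g_F$ satisfies \eqref{eq:uniform}, as does the constant function $1$.

Expand $(1-g_F(n))(1-g_E(n+b))$ and apply Theorem~\ref{thm:ter} to each of the four terms. The means of $1-g_F$ and $1-g_E$ on $[x,2x]$ are at most $2R(F)$ and $2R(E)$. This gives the stated bound, a contradiction.
\end{proof}

The next lemma turns approximate divisibility into a congruence. The argument is that of Liu and Sawhney \cite[Section~5]{LS26}, whose first step goes back to Bloom \cite{Blo25}.

\begin{lemma}\label{lem:inverse}
Fix $c,\eta,\theta\in(0,1)$, let $x$ be sufficiently large, and let $h$ be any integer. Call a positive integer $t\le x$ \emph{resonant} if $\|h/t\|\le x^{-\theta}$. Let $\mc D$ be the set of primes $p\le x^{1-\eta}$ with at least $cx/p$ resonant multiples. Then there is an integer $z$ with $|z|\le x^{1-\theta}$ such that $h\equiv z\pmod p$ for all $p\in\mc D$.
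\end{lemma}

\begin{proof}
For each resonant $t$ choose $z_t\equiv h\pmod t$ with $|z_t|\le x^{1-\theta}$. Put $\delta=\min(\eta,c\theta/32)$ and $y=\exp(\sqrt{\log x})$.

Fix $p\in\mc D$ and put $X=x/p$. Factor each $m\le X$ as $m=ds$, where $s$ is the largest divisor of $m$ composed of primes at most $x^\delta$. Since $\sum_{m\le X}\log s\le2\delta X\log x$, at most $cX/8$ values of $m$ have $s>x^{\theta/2}$. By Lemma~\ref{lem:turan}, only $o(X)$ values have no prime factor in $(y,x^\delta]$. So there are at least $cX/2$ values $m>cX/4$ such that $pm$ is resonant and $y<s\le x^{\theta/2}$. For these,
\[pd\ge\tfrac c4x^{1-\theta/2}>2x^{1-\theta}\qquad\text{and}\qquad X/d>y.\]
The possible values of $d$ have reciprocal sum at most $\prod_{x^\delta<p'\le x}(1-1/p')^{-1}\le2/\delta$. Hence some $d$ occurs with at least $(c\delta/4)X/d$ values of $s\le X/d$.

The corresponding integers $z_{pds}$ are congruent modulo $pd$, so they all equal one integer $z(p)$. Then $h-z(p)$ is divisible by $p$ and by each of these $s$. By Lemma~\ref{lem:turan}, the primes up to $y$ that do not divide $h-z(p)$ have reciprocal sum at most $12/(c\delta)$.

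Now let $p_1,p_2\in\mc D$. The reciprocal sum of the primes in $(\log x,y]$ tends to infinity. So those which divide $z(p_1)-z(p_2)$ have reciprocal sum at least $1$, and there are at least $\log x$ of them. Their product exceeds $2x$, which forces $z(p_1)=z(p_2)$.
\end{proof}

\subsection{An algebraic identity}

\begin{lemma}\label{lem:identity}
There are finitely many triples of integers $(u_i,a_i,b_i)$, with $a_i\ge1$, $b_i\ge0$ and $\sum_iu_i=0$, such that
\begin{equation}\label{eq:identity}
\frac1t=\sum_iu_if(a_it+b_i)\qquad\text{for all }t\ge1.
\end{equation}
\end{lemma}

\begin{proof}
For $P=\sum_jc_jz^j\in\Z[z]$, put $[P](t)=\sum_jc_j/(t+j)$. Let $\Phi=\sum_{j\in H}z^j$. If $\Phi\mid P$, then $[P](t)$ is an integer combination of the $f(t+b)$ with $b\ge0$. Also $[P](t)=a\,[P(z^a)](at)$ for every integer $a\ge1$.

Neither $0$ nor $1$ is a root of $\Phi$. Take $a$ large and divisible by the order of every root of unity at which $\Phi$ vanishes. Then the $a$th power of a root of $\Phi$ is never a root of $\Phi$. Let $\Psi=\prod_\zeta(z-\zeta^a)\in\Z[z]$, where $\zeta$ runs over the roots of $\Phi$ with multiplicity. Then $\Phi\mid\Psi(z^a)$, and $\Phi$ is coprime to $\Psi$. So $U\Phi+V\Psi=c$ for some $U,V\in\Z[z]$ and some positive integer $c$, and
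\[\frac ct=[U\Phi](t)+a\,[V(z^a)\Psi(z^a)](at).\]
Replacing $t$ by $ct$ gives an identity of the shape \eqref{eq:identity}. To make its coefficients sum to zero, apply it at $t$ and at $2t$ in $\frac1t=2\cdot\frac1t-2\cdot\frac1{2t}$.
\end{proof}

\section{Proof of the main proposition}

\begin{proposition}\label{prop:main}
Fix $H$ and $\Delta$ as in Theorem~\ref{thm:main}, and fix $\eps\in(0,1)$. For all sufficiently large $N$ there are positive integers $Q$ and $k_0\le\eps N$, and an interval $I\subseteq[0,\eps]$ of length $\gg1$, with the following properties.
\begin{enumerate}
\item Every positive integer up to $1/\eps$ divides $Q$, and so do all but at most $\eps N$ of the positive integers up to $N$.
\item For every $\rho\in I$ with $Q\rho\in\Z$, there is a $\Delta$-separated set $B\subseteq[1,\eps N]$ with $|B|=k_0$ and $f(B)=\rho$.
\end{enumerate}
\end{proposition}

We first choose the parameters. Fix an identity \eqref{eq:identity}. Let $\mc L$ be the set of linear polynomials $a_it+b_i+j$ with $j\in H$, and put $K=|\mc L|\ge|H|$. Choose an integer
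\[C\ge\max\Big(1/\eps,\ \Delta,\ (w+1)^2,\ 10(K+1),\ \max_{L\in\mc L}L(1)\Big)\]
so large that
\begin{equation}\label{eq:C}
\sum_{C<p\le2C}\frac1p+\sum_{p^a>C,\ a\ge2}\frac1{p^a}\le\frac\eps2.
\end{equation}
Put
\[W=(2C)!,\qquad Q_0=\lcm(1,\ldots,C),\qquad\eta=\frac1{200KCW}.\]
Next choose a constant $\omega\ge C$ for which Lemma~\ref{lem:corr} holds with $\delta=\eta^2$ and every $1\le b\le C$, and for which $\lambda=\log\omega$ satisfies $\eta^2\lambda\ge1+\log C$. Finally put $x=\eps N/C$, and let $J$ be the set of integers in $[x/\omega,x]$.

For a set $F$ of primes in $(2C,x^{1-\eta}]$, define
\[\mc P(F)=\{p\notin F:2C<p\le x^{1-\eta}\},\qquad E(F)=F\cup\{p:x^{1-\eta}<p\le x\log x\},\]
\[Q(F)=Q_0\prod_{p\in\mc P(F)}p,\qquad T(F)=\{t\in J:t\equiv1\bmod W,\ L(t)\mid Q(F)\text{ for all }L\in\mc L\}.\]
Then $R(E(F))\le R(F)+2\eta$. If $1\le u\le C$, then every prime up to $2C$ divides $W/u$. This gives the following fact.
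\begin{itemize}
\item[$(*)$] Let $m\le x\log x$ be a positive integer with $m\equiv u\pmod W$, where $1\le u\le C$. Then $m/u$ is an integer with no prime factor up to $2C$. In particular $m\mid Q(F)$, unless $m\in\mc M(E(F))$ or $m$ is divisible by the square of a prime greater than $2C$.
\end{itemize}
Note that $(*)$ applies to $m=L(t)\le Cx$ whenever $L\in\mc L$, $t\in J$ and $t\equiv1\pmod W$.

\begin{lemma}\label{lem:closure}
There is a set $F$ with $R(F)\le\eta$ such that $|T(F)_p|\ge x/(2\omega Wp)$ for every $p\in\mc P(F)$.
\end{lemma}

\begin{proof}
Call $p\in\mc P(F)$ \emph{deficient for $F$} if $R(T(F)_p)<\lambda/(2pW)$. It suffices to find $F$ with $R(F)\le\eta$ and no deficient prime. We will use two simple estimates: $R(J_d)\le2\lambda/d$ for every $d$, and the elements of $J$ in one class modulo $d\le x^{1-\eta/2}$ have reciprocal sum $(\lambda+o(1))/d$.

Let $Y(F)$ be the set of $t\in J$ such that $L(t)\in\mc M(E(F))$ for some $L\in\mc L$ with $L(0)\ne0$. Let $Z$ be the set of $t\in J$ such that some $L(t)$ is divisible by the square of a prime greater than $(\log x)^2$. Then $R(Z)\ll(\log x)^{-2}$.

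\textbf{Multiples of a deficient prime:} Suppose that $R(F)\le\eta$ and that $p$ is deficient for $F$. We claim that
\begin{equation}\label{eq:deficient}
R\big((Y(F)\cup Z)_p\big)\ge\frac{\lambda}{4pW}.
\end{equation}
The elements $t\equiv1\pmod W$ of $J_p$ have reciprocal sum $(\lambda+o(1))/(pW)$. Consider one that lies outside $T(F)\cup Y(F)\cup Z$. By $(*)$, either $t\in\mc M(E(F))$, or $(p')^2\mid L(t)$ for some $L\in\mc L$ and some prime $2C<p'\le(\log x)^2$.

Since $p\notin E(F)$, the first case has reciprocal sum at most $6\eta\lambda/p\le\lambda/(10pW)$. In the second case, if $p'\ne p$ then $t$ lies in one of $K$ classes modulo $pW(p')^2$. If $p'=p$, then $p\mid L(0)$, so $L(0)=0$ and $p^2\mid t$. The second case therefore has reciprocal sum at most
\[\frac{K+1}{2C}\cdot\frac{\lambda+o(1)}{pW}\le\frac\lambda{10pW}.\]
As $1-\frac12-\frac1{10}-\frac1{10}>\frac14$, this proves \eqref{eq:deficient}.

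\textbf{Deficient primes are large:} Keep the same assumptions. Fix $L\in\mc L$ and $p'\in E(F)$, and consider the $t\in J_p$ with $L(t)=p's$ for an integer $s$. There are none unless $p'\le Cx$. We have $1/t\le C/(p's)$, and $s$ lies in one class modulo $p$ and in the interval $[x/(\omega p'),Cx/p']$. So the sum of $1/s$ is at most $\omega p'/x+2\lambda/p$. Summing over $L$ and $p'$ gives
\[R(Y(F)_p)\le\frac{6KC\eta\lambda}p+O\Big(\frac1{\log x}\Big)\le\frac{\lambda}{30pW}+O\Big(\frac1{\log x}\Big).\]
Comparison with \eqref{eq:deficient} shows that $p>\sqrt{\log x}$.

\textbf{The removal process stops:} Start with $F=\emptyset$. As long as $R(F)\le\eta$ and there is a deficient prime, add one such prime to $F$. Suppose that the process ends with $R(F)>\eta$. All elements of $F$ exceed $\sqrt{\log x}$, so $R(F)\le2\eta$ and $R(E(F))\le4\eta$. The set $Y(F)$ only grows during the process, so \eqref{eq:deficient} holds for the final $F$ and every $p\in F$. Let $\nu(t)$ count the prime factors of $t$ in $F$. Summing \eqref{eq:deficient} over $p\in F$ gives
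\begin{equation}\label{eq:cascade}
\sum_{t\in Y(F)\cup Z}\frac{\nu(t)}t\ge\frac{\eta\lambda}{4W}=50KC\eta^2\lambda.
\end{equation}

Since $\nu(t)\le\log x$, the set $Z$ contributes $o(1)$. On $Y(F)$ we use $\nu\le1_{\nu\ge1}+\binom\nu2$. The second term contributes at most $\lambda R(F)^2\le4\eta^2\lambda$. For the first term, fix $L(t)=at+b$ in $\mc L$ with $b\ne0$ and put $n=at$, so that $1/t\le C/n$. Lemma~\ref{lem:corr} gives
\[\sum_{\substack{x/\omega\le n\le Cx\\n\in\mc M(F),\ n+b\in\mc M(E(F))}}\frac1n\le33\eta^2\lambda+1+\log C\le34\eta^2\lambda.\]
So the left side of \eqref{eq:cascade} is at most $38KC\eta^2\lambda+o(1)$, a contradiction. Hence the process ends with $R(F)\le\eta$ and no deficient prime.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Take $F$ from Lemma~\ref{lem:closure}, and write $\mc P,E,Q,T$ for the associated objects. Then $R(E)\le3\eta$ and $\log Q\ll x^{1-\eta}$. A positive integer up to $N$ that does not divide $Q$ is divisible by a prime in $E$ or by one of the prime powers in \eqref{eq:C}. As $3\eta\le\eps/2$ and $C\ge1/\eps$, property (1) follows.

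\textbf{The random set:} Let $A$ be the set of integers $n\in[x/\omega,Cx]$ which are congruent modulo $W$ to an element of $[1,C-w]$ and satisfy $n+j\mid Q$ for all $j\in H$. Then $A\subseteq[1,\eps N]$, and
\begin{equation}\label{eq:TinA}
a_it+b_i\in A\qquad\text{for all }t\in T\text{ and all }i.
\end{equation}
For each $u\in[1,C-w]$, it follows from $(*)$ that the number of $n\equiv u\pmod W$ in $A\cap[x/2,x]$ is at least
\begin{equation}\label{eq:classes}
\frac x{2W}-6K\eta x-\frac{Kx}{4CW}-O(\sqrt x)\gg x.
\end{equation}
Let $A^-$ and $A^+$ consist of the $\lfloor|A|/3\rfloor$ smallest and the $\lfloor|A|/3\rfloor$ largest elements of $A$. Then
\begin{equation}\label{eq:spread}
f(n)-f(n')\gg1/x\qquad(n\in A^-,\ n'\in A^+).
\end{equation}

Since $f(A)\ll1$, we may fix a constant $0<\kappa_0\le1/(3C)$ with $2\kappa_0f(A)\le\eps$. Put $k_0=\lfloor\kappa_0|A|\rfloor$ and $\kappa=k_0/|A|$. For $|v|\le\kappa/2$, consider the weights
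\[\tau_n=\kappa+v\big(1_{A^-}(n)-1_{A^+}(n)\big)\qquad(n\in A).\]
They satisfy $1\ll\tau_n\le1/(2C)$ and $\sum_n\tau_n=k_0$. As $v$ varies, $\sum_n\tau_nf(n)$ runs over an interval $I\subseteq[0,\eps]$, which has length $\gg1$ by \eqref{eq:spread}. Given $\rho\in I$ with $Q\rho\in\Z$, choose $v$ so that $\sum_n\tau_nf(n)=\rho$.

Split $A$ into \emph{cells} $A\cap(mW,(m+1)W]$. Each cell has at most $C$ elements, and elements of different cells differ by at least $W-C\ge\Delta$. Independently in each cell, select at most one element, selecting $n$ with probability $\tau_n$. The set $B$ of selected elements is $\Delta$-separated, and $\E|B|=k_0$ and $\E f(B)=\rho$.

There are $O(x)$ cells, and each contributes $O(1/x)$ to $f(B)$. By Hoeffding's inequality, $\PP[|f(B)-\rho|\ge1]\le e^{-cx}$ for some constant $c>0$. Since $\log Q=o(x)$, property (2) will follow from
\begin{equation}\label{eq:goal}
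\PP\big[|B|=k_0,\ f(B)-\rho\in\Z\big]\ge\frac1{2x^2Q}.
\end{equation}
By orthogonality, this probability equals
\begin{equation}\label{eq:fourier}
\frac1Q\sum_{h\bmod Q}\int_{-1/2}^{1/2}\operatorname{Re}\varphi(h,\beta)\,d\beta,\qquad\varphi(h,\beta)=\E\,e\big(h(f(B)-\rho)+\beta(|B|-k_0)\big).
\end{equation}

Put $\alpha_n=hf(n)+\beta$ and $V=\sum_{n\in A}\|\alpha_n\|^2$. A given cell has no selected element with some probability $\tau\ge1/2$. Using $1-\cos2\pi\alpha\ge8\|\alpha\|^2$ and summing over $n$ in the cell, we get
\[\Big|\tau+\sum_n\tau_ne(\alpha_n)\Big|^2\le1-2\tau\sum_n\tau_n(1-\cos2\pi\alpha_n)\le1-8\sum_n\tau_n\|\alpha_n\|^2.\]
Hence
\begin{equation}\label{eq:decay}
|\varphi(h,\beta)|\le\exp(-2\kappa V).
\end{equation}

\textbf{Minor arcs:} Define resonance as in Lemma~\ref{lem:inverse}, with $\theta=\eta/4$. Let $\mc P_h$ be the set of $p\in\mc P$ for which $T_p$ has fewer than $x/(4\omega Wp)$ resonant elements. Since $\sum_iu_i=0$, equations \eqref{eq:identity} and \eqref{eq:TinA} give $h/t=\sum_iu_i\alpha_{a_it+b_i}$ for $t\in T$. Therefore
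\[\sum_{t\in T}\|h/t\|^2\ll V.\]
By Lemma~\ref{lem:closure}, each $p\in\mc P_h$ divides $\gg x^\eta$ nonresonant elements of $T$. Each element of $T$ has at most $\log x$ prime factors. So $V\gg|\mc P_h|x^{\eta/2}/\log x$, and \eqref{eq:decay} gives
\[|\varphi(h,\beta)|\le\exp(-|\mc P_h|x^{\eta/3}).\]

By Lemma~\ref{lem:inverse}, there is an integer $z$ with $|z|\le x^{1-\theta}$ such that $h\equiv z\pmod p$ for all $p\in\mc P\setminus\mc P_h$. Thus $h\bmod Q$ is determined by $z$, the set $\mc P_h$, and the residues of $h$ modulo $Q_0$ and modulo the primes in $\mc P_h$. So at most $3Q_0x^{2s+1}$ residues $h$ have $|\mc P_h|=s$. The total contribution to \eqref{eq:fourier} of all $h$ with $\mc P_h\ne\emptyset$ is therefore at most
\[\frac1Q\sum_{s\ge1}3Q_0x^{2s+1}\exp(-sx^{\eta/3})\ll\frac1{x^{10}Q}\]
in absolute value.

\textbf{Major arcs:} Each remaining residue has a representative
\[h=z+mQ/Q_0,\qquad|z|\le x^{1-\theta},\quad0\le m<Q_0.\]
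There are $O(x)$ of these, so by \eqref{eq:decay} the pairs $(h,\beta)$ with $V\ge x^{1/10}$ contribute $O(x^{-10}/Q)$. We claim that $\operatorname{Re}\varphi(h,\beta)\ge0$ whenever $V<x^{1/10}$. Note that $zf(n)=o(1)$ uniformly for $n\in A$.

First suppose that $m\ne0$. Let $p$ divide the denominator of $m/Q_0$ in lowest terms, and let $p^a$ be the largest power of $p$ not exceeding $C$. This is the exact power of $p$ dividing $Q$, and $p^a>\sqrt C\ge w+1$. At least one of $p^a$ and $p^a-w$ lies in $[1,C-w]$; call it $u$. Exactly one element of $u+H$ is divisible by $p^a$, and no element of $1+H$ is. Take $n,n'\in A$ with $n\equiv u$ and $n'\equiv1\pmod W$. By $(*)$, we have $p\nmid Qf(n)$ and $p\mid Qf(n')$. It follows that $\|\alpha_n-\alpha_{n'}\|\ge1/Q_0-o(1)$. By \eqref{eq:classes} this gives $V\gg x$, a contradiction.

So $m=0$ and $\alpha_n=zf(n)+\beta$. Since $|A|\gg x$ and $V=o(x)$, we have $\beta=o(1)$, and hence $\|\alpha_n\|=|\alpha_n|$ for all $n\in A$. Now \eqref{eq:spread} gives $V\gg z^2/x$, so $zf(n)\ll x^{-9/20}$. Some $n\in A$ has $\alpha_n^2\le V/|A|$. It follows that $\alpha_n\ll x^{-9/20}$ for all $n\in A$.

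For a given cell, let $X$ equal $\alpha_n$ if $n$ is selected and $0$ if nothing is selected. Because $\E f(B)=\rho$ and $\E|B|=k_0$, the number $\varphi(h,\beta)$ is the product over the cells of
\[\E\,e(X-\E X)=1-2\pi^2\operatorname{Var}X+O(x^{-27/20}).\]
Each of these $O(x)$ factors has argument $O(x^{-27/20})$. So the product has positive real part, as claimed.

Finally, $\mc P_0=\emptyset$, and $\operatorname{Re}\varphi(0,\beta)\ge1/2$ for $|\beta|\le x^{-2}$. Thus \eqref{eq:fourier} is at least $(x^{-2}-O(x^{-10}))/Q$, which proves \eqref{eq:goal}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Put $\sigma=|H|/\Delta$ and $\gamma=\Delta/(1-e^{-r/\sigma})$. Then $\gamma>\Delta$ and $\sigma\log\frac{\gamma}{\gamma-\Delta}=r$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Lower bound:} Let $B$ be a $\Delta$-separated set of $k$ positive integers with $f(B)\le r$, and put $M=\max B+w+\Delta$. Then
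\[r\ge\sum_{i=1}^k\frac{|H|}{M-i\Delta}\ge\sigma\log\frac M{M-k\Delta}.\]
Hence $M\ge\gamma k$.

\textbf{Existence and upper bound:} Fix $\gamma'>\gamma$ and put $N=\lfloor\gamma'k\rfloor$. Fix $\eps>0$ sufficiently small in terms of $H$, $\Delta$, $r$ and $\gamma'$, and take $Q$, $k_0$ and $I$ from Proposition~\ref{prop:main}. We may assume that $Qr\in\Z$ and that $k_1=k-k_0\ge k/2$.

Let $g_1<\cdots<g_m$ be the multiples $g$ of $\Delta$ in $[2\eps N,N-w]$ such that $g+j\mid Q$ for all $j\in H$. The blocks starting at multiples of $\Delta$ are disjoint, so at most $\eps N$ multiples in this range are omitted. Thus $m\ge k$, and
\[g_i\le\Delta(i+3\eps N),\qquad g_{m+1-i}\ge N-w-\Delta(i+\eps N).\]
For $0\le s\le m-k_1$, let $G^{(s)}=\{g_{s+1},\ldots,g_{s+k_1}\}$. Since $\eps$ is small, these bounds give
\begin{align*}
f(G^{(0)})&\ge\sigma\log\Big(1+\frac1{6\eps\gamma'}\Big)-o(1)>r,\\
f(G^{(m-k_1)})&\le\sigma\log\frac{\gamma'(1-\Delta\eps)}{\gamma'(1-\Delta\eps)-\Delta}+o(1)<r-\eps.
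\end{align*}
Consecutive values of $f(G^{(s)})$ differ by $O(1/N)$, while $I\subseteq[0,\eps]$ has length $\gg1$. So $\rho=r-f(G^{(s)})$ lies in $I$ for some $s$, and $Q\rho\in\Z$. Let $B\subseteq[1,\eps N]$ be the set that Proposition~\ref{prop:main} provides for this $\rho$. Then $B\cup G^{(s)}$ is a $\Delta$-separated subset of $[1,\gamma'k]$ with exactly $k$ elements, and $f(B\cup G^{(s)})=r$. As $\gamma'>\gamma$ was arbitrary, the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:integers}}

We first deduce a covering statement from Lemma~\ref{lem:inverse}. Below, $\bar j$ denotes the inverse of $j$ modulo $p$.

\begin{lemma}\label{lem:cover}
Fix $\theta\in(0,1/2)$ and let $m$ be a sufficiently large integer. Let $p$ be a prime with $\log p\le m^{1-\theta}$, and let $\mc J$ be the set of integers in $(m/2,m]$ not divisible by $p$. Then every residue modulo $p$ equals $\sum_{j\in\mc J'}\bar j$ for some $\mc J'\subseteq\mc J$.
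\end{lemma}

\begin{proof}
By orthogonality, it suffices to prove that $\sum_{0<a<p}\prod_{j\in\mc J}|\cos(\pi a\bar j/p)|<1$. As $|\cos\pi\alpha|\le\exp(-2\|\alpha\|^2)$, it is enough to show that
\[\sum_{j\in\mc J}\|a\bar j/p\|^2\ge\log p\qquad(0<a<p).\]
Suppose that this fails for some $a$. Choose an integer $h$ with $hp\equiv-a$ modulo every positive integer up to $m$ that is coprime to $p$. For $j\in\mc J$, the Chinese remainder theorem gives
\[\frac hj\equiv\frac{a\bar j}p-\frac a{pj}\pmod1.\]
So $\|h/j\|\le m^{-\theta/4}$ for all $j\in\mc J$ with at most $4m^{1-\theta/2}$ exceptions.

Put $y=m^{1-\theta/2}$. Each prime $p'\ne p$ in $(y,2y]$ divides at least $m/(5p')$ elements of $\mc J$, and no element of $\mc J$ has two such prime factors. Hence all but $O(ym^{-\theta/2})$ of these primes divide at least $m/(10p')$ nonexceptional elements. The product $D$ of the primes that do so satisfies $D\ge e^{y/2}>2pm$. By Lemma~\ref{lem:inverse} with $x=m$, there is an integer $z$ with $|z|\le m$ and $h\equiv z\pmod D$. Then $D\mid a+zp$, so $a=-zp$. This is impossible, since $0<a<p$.
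\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integers}]
We may assume that $\eps<1$, and it suffices to prove the statement with $2\eps$ in place of $\eps$. Let $n_0$ be the integer to be represented. By the lower bound in \eqref{eq:Croot}, we may assume that $n_0>\sum_{n\le N}1/n-1/2$. Write $\Lambda(y)=\lcm(1,\ldots,\lfloor y\rfloor)$.

Put $m=\lfloor(\log N)^{1+\eps}\rfloor$, and let $A$ be the set of divisors of $\Lambda(N/m)$ up to $N$. With $q$ running over prime powers, the omitted integers have reciprocal sum at most
\[\sum_{j<m}\frac1j\sum_{N/m<q\le N/j}\frac1q=\sum_{j<m}\frac{(1+o(1))\log(m/j)+O(1)}{j\log N}=\Big(\frac{(1+\eps)^2}2+o(1)\Big)\frac{(\log\log N)^2}{\log N}.\]
Hence
\begin{equation}\label{eq:surplus}
\frac{(\log\log N)^2}{\log N}\ll R(A)-n_0<\frac12.
\end{equation}

Let $y=(\log N)/10$. To each prime power $q=p^a$ in $(y,N/m]$ we attach integers $m_q$ and $d_q$, as follows.
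\begin{itemize}
\item If $q>N/(\log N)^5$, put $m_q=m$ and $d_q=1$.
\item If $(\log N)^5<q\le N/(\log N)^5$, put $m_q=m$, and let $d_q\ne p$ be a prime in $((\log N)^2,2(\log N)^2]$.
\item If $q\le(\log N)^5$, put $m_q=\lfloor\sqrt q\rfloor$, and let $d_q$ be a product of two distinct primes in $(q/2,q)$.
\end{itemize}
Let $A^{(q)}$ consist of the numbers $qd_qj$ with $m_q/2<j\le m_q$ and $p\nmid j$. In each case $q$, $d_q$ and $j$ are pairwise coprime, their product is at most $N$, and the largest prime power dividing it is $q$. So the sets $A^{(q)}$ are disjoint subsets of $A$, and none of them contains a divisor of $\Lambda(y)$. Moreover,
\begin{equation}\label{eq:cost}
\sum_qR(A^{(q)})\le\sum_q\frac1{qd_q}\ll\frac{\log\log N}{\log N}.
\end{equation}

We now go through these prime powers in decreasing order, deleting elements from $A$. Suppose that on reaching $q=p^a$ the current set $A'$ satisfies $\Lambda(q)R(A')\in\Z$. Lemma~\ref{lem:cover} applies to $p$ and $m_q$ with $\theta=\eps/3$. It gives a set $D\subseteq A^{(q)}$ with $qR(D)\equiv qR(A')\pmod p$. Then $\Lambda(q-1)R(A'\setminus D)\in\Z$, and we delete $D$.

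At the end we have a set $A'$ with $\Lambda(y)R(A')\in\Z$. It contains every divisor of $\Lambda(y)$, since $\Lambda(y)\le N$. By \eqref{eq:surplus} and \eqref{eq:cost}, we have $R(A')-n_0=s/\Lambda(y)$ for an integer $0\le s\le\Lambda(y)$.

It remains to use the standard fact that every such $s$ is a sum of distinct divisors of $\Lambda(y)$. Indeed, suppose that every integer in $[0,M]$ is a sum of distinct divisors of $M$, and that $p\le M+1$. Division by $p$ with remainder shows that $pM$ has the same property, and $\Lambda(y)$ is built from $1$ by such steps. Thus $R(A')-n_0$ is the reciprocal sum of a set of divisors of $\Lambda(y)$. Deleting these from $A'$ leaves a subset of $[1,N]$ with reciprocal sum $n_0$.
\end{proof}

\end{document}
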